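\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\M{\mathcal{M}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Hom{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Small presentations of mapping class groups]{Asymptotically minimal presentations of the mapping class group of an oriented surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small a presentation of the mapping class group of a surface of genus $g$ with $n\geq1$ boundary components can be. For $g\geq2$, the least number of generators is within one of $1+\lceil n/2g\rceil$, and the least number of relations is $n^2/(4g^2-2g-4)+O(1+n/g)$, uniformly in $g$ and $n$. For $g=1$, the least number of relations is $n^3/12+O(n^2)$.
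\end{abstract}
\maketitle

\section*{Introduction and notations}

Throughout, $\Sigma_{g,n}$ is a compact connected oriented surface with genus $g\geq1$ and $n$ boundary circles. Its mapping class group, with the boundary fixed pointwise, is $\M_{g,n}$, and $\tau_\alpha$ is the Dehn twist along a curve $\alpha$.

For $n\leq1$, Wajnryb \cite{W1,W3} presented $\M_{g,n}$ with $2g+1$ twists and about $2g^2$ relations, and he showed that two generators suffice \cite{W2}. Korkmaz \cite{K2} obtained a presentation of $\M_{g,1}$ with two generators and $4g+1$ relations. Gervais \cite{G} treated all $g\geq1$ and all $n$, with on the order of $(g+n)^2$ generators and $(g+n)^4$ relations. The presentation of Labru\`ere and Paris \cite{LP} has $O(g+n)$ generators, and the number of its braid relations alone is of order $(g+n)^2$. The least number of generators for general $(g,n)$ is left open in the survey \cite{APY}. Our purpose is to reduce the size of these presentations, and to show that little further reduction is possible.

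\medskip\noindent
{\bf Notation.} As in \cite{G}, maps are composed from right to left and $y(x)$ means $yxy^{-1}$. We put $[x,y]=xyx^{-1}y^{-1}$. The letter $C$, the symbol $O$ and the word ``bounded'' refer to constants independent of $g$ and $n$. For $n\geq1$ and $g\geq 2$ we set
$$m=n-1,\qquad D=2g^2-g-2,\qquad \nu_{g,n}=\frac1D\binom{n-1}{2}.$$
We also use $m$ when $g=1$. Our presentations have two ingredients.

\medskip\noindent
{\bf The amalgam:} Let $S=\Sigma_{g,1}$ and $M=\M_{g,1}$. Fix an interval $J\subset\partial S$ and disjoint subintervals $J_1,\dots,J_m$, numbered from left to right. We obtain $\Sigma_{g,n}$ by attaching an annulus to $S$ along each $J_p$, as a boundary connected sum. The boundary circle of this annulus which misses $S$ is the $p$-th \emph{hole}. The union of $S$ and one annulus is a copy of $\Sigma_{g,2}$. Let $\Gamma$ be the free product of the resulting $m$ copies of $\M_{g,2}$, amalgamated over $M$ (so $\Gamma=M$ if $m=0$). The inclusions define a homomorphism $\Phi:\Gamma\to\M_{g,n}$.

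\medskip\noindent
{\bf The pair relations:} Two holes can be dragged through two different handles of $S$ along disjoint paths, and the two mapping classes obtained commute. For $g\geq3$ we show that one such relation for each pair of holes turns $\Gamma$ into $\M_{g,n}$. The main point is that any $D$ of these relations can be merged into a single one.

\begin{theorem}\label{main}
Let $g\geq2$ and $n\geq1$.
\begin{enumerate}
\item[(i)] If $\M_{g,n}$ has a presentation with $s$ generators and $r$ relations, then
$$s\geq1+\frac{n}{2g}\qquad\text{and}\qquad r\geq\nu_{g,n}+s-2.$$
\item[(ii)] The group $\M_{g,n}$ is generated by $2+\lceil\frac{n-1}{2g}\rceil$ elements. If $g\geq5$, it is generated by $1+\lceil\frac{n+2}{2g}\rceil$ elements.
\item[(iii)] On any generating set with $s$ elements, $\M_{g,n}$ has a presentation with at most $\nu_{g,n}+s+C(1+n/g)$ relations.
\end{enumerate}
\end{theorem}

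The leading term comes from an exact count.

\begin{theorem}\label{exact}
For $g\geq2$ and $n\geq1$, the map $\Phi$ is onto, and the least number of normal generators of its kernel is $\lceil\nu_{g,n}\rceil$.
\end{theorem}

In genus one, relations involving three holes cannot be avoided.

\begin{theorem}\label{torus}
The least number of relations in a finite presentation of $\M_{1,n}$ is $n^3/12+O(n^2)$.
\end{theorem}

\begin{remark}
By theorem~\ref{main}, for $g\geq2$ the least number of relations is
$$\frac{n^2}{4g^2-2g-4}+O(1+n/g),$$
and this estimate is attained on any generating set of minimal size. For example, if $g\geq5$ and $n\leq2g-2$, two generators and a bounded number of relations suffice, whereas two generators never suffice for $n>2g$. The case $n=0$ follows from the case $n=1$ by adding one relation \cite{W3}.
\end{remark}

\begin{remark}
The least number of generators is exactly $1+\lceil n/2g\rceil$ when $g\geq5$ and $n\not\equiv-1,0\pmod{2g}$, and when $g\geq2$ and $n\equiv1\pmod{2g}$. In the other cases with $g\geq2$ we determine it only to within one. We do not determine the least number of relations exactly. Its excess over $\nu_{g,n}$ lies between $n/2g-1$ and $C(1+n/g)$.
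\end{remark}

The induction on holes through Birman's exact sequence, and the computation in lemma~\ref{onehole}, are modelled on \cite[\S3]{G}. Proposition~\ref{structure} is an $M$-equivariant counterpart of the presentations of pure surface braid groups in \cite{Be,BG}. For the Lie algebras of such groups, the contrast between genus one and higher genus goes back to Bezrukavnikov \cite{Bz}. Bounded presentations for a family of groups, and lower bounds from cohomology with twisted coefficients, are familiar from the theory of finite simple groups \cite{GKKL1,GKKL2}.

Section~\ref{relations} describes the kernel of $\Phi$, and section~\ref{merging} proves theorem~\ref{exact}. Generators are counted in section~\ref{generators}. We prove theorem~\ref{main} for $n=1$ in section~\ref{none} and for all $n$ in section~\ref{general}. Section~\ref{genusone} deals with genus one.

\section{Relations for $\M_{g,n}$}\label{relations}

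We first fix some elements of $\Gamma$. We refer to \cite{FM} for Birman's exact sequence, the lantern relation, the Humphries generators and the change of coordinates principle.

\medskip\noindent
{\bf Simple elements.} One has $\M_{g,2}=U\rtimes M$, where $U$ is the fundamental group of the unit tangent bundle of $S$. It is a central extension of the free group $\pi=\pi_1(S,J)$ by the infinite cyclic group generated by the twist $d$ around the hole. Paths are multiplied from left to right, so an element of $U$ above $x\in\pi$ drags the hole along $x^{-1}$. Writing $U_p$ and $x_p$ for the copies of $U$ and of $x\in U$ at the $p$-th hole, we have
$$\Gamma=(U_1*\dots*U_m)\rtimes M.$$
Likewise, $\M_{g,n}$ is the semidirect product with $M$ of a central extension of the pure braid group $P_m(S)$ by $\langle d_1,\dots,d_m\rangle\cong\Z^m$. Capping all holes but the $p$-th retracts it onto $U_p\rtimes M$.

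Suppose that $x\in\pi$ is represented by an embedded nonseparating arc with ends on $J$. A neighbourhood of this arc and of the annulus is a pair of pants, bounded by the hole and by two curves $x'$, $x''$. With suitable labels, the spin map $\tau_{x'}\tau_{x''}^{-1}$ is a lift of $x$ to $U$. We call this lift a \emph{simple element} and denote it by $x$ too. The simple elements whose origin lies to the right of their end form one $M$-orbit, and the others are their inverses. We use two standard facts.

\begin{enumerate}
\item[(S1)] Let a curve $\gamma\subset S$ meet the arc $x$ once, and let $\tau=\tau_\gamma^{\pm1}$. Then $\tau(x)x^{-1}$ and $x^{-1}\tau(x)$ are simple. They are given by $\gamma$, joined to $J$ along the first and the last part of $x$ respectively. Indeed, each is a product of opposite twists along $\gamma$ and along $\gamma$ slid over the hole.
\item[(S2)] Take a pair of pants in $S$ with nonseparating boundary curves, and join it to $J$ by an arc. Its boundary curves give three simple elements. By the lantern relation, their product, suitably ordered and oriented, is $d$.
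\end{enumerate}
In particular, for $g\geq2$ the $M$-conjugates of any simple element generate $U$.

\medskip\noindent
{\bf Handles.} Choose disjoint arcs $a_1,b_1,\dots,a_g,b_g$ which cut $S$ into a disc, with endpoints on $J$ in the following order, for $i=1,\dots,g$ in turn:
$$\text{end of }a_i,\quad\text{origin of }b_i,\quad\text{origin of }a_i,\quad\text{end of }b_i.$$
We call these simple elements the \emph{letters}, and $\{a_i,b_i\}$ the $i$-th \emph{handle}. Closing $a_i$ and $b_i$ along $J$ gives curves $\alpha_i$ and $\beta_i$. The curve $\alpha_i$ meets $b_i$ once, $\beta_i$ meets $a_i$ once, and they meet no other letter. Let $\{z,z'\}=\{a_i,b_i\}$. By (S1), one of the twists $\tau_{\alpha_i}^{\pm1},\tau_{\beta_i}^{\pm1}$, which we call $\theta_z$, fixes all letters except $z$ and satisfies
$$\theta_z(z)=z'z=zz^*,$$
where $z^*=z^{-1}z'z$ is a simple element lying near the $i$-th handle.

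For an interval of indices $I$, take a neighbourhood of the handles $i\in I$ and of the part of $J$ they span. Let $M_I$ and $M^I$ be the commuting subgroups of $M$ supported in this neighbourhood and in its complement. We write $M_i$ and $M^i$ when $I=\{i\}$.

In the genus two subsurface given by $I=[i,i+1]$, let $\gamma_i$ be the curve which misses $a_i$ and $a_{i+1}$ and bounds a pair of pants with $\alpha_i$ and $\alpha_{i+1}$. It meets $b_i$ and $b_{i+1}$ once each. Then $\alpha_i,\beta_i,\gamma_i,\beta_{i+1},\alpha_{i+1}$ are Humphries curves of this subsurface, so their twists generate $M_{[i,i+1]}$. For $i=1$, call these twists $c_1,c_2,c_3,c_4,c_0$. Drawing $S$ as a row of handles, we extend them to Humphries generators $c_0,\dots,c_{2g}$ of $M$, where $c_1,\dots,c_{2g}$ is the chain, $c_{2i}\in M_i$ and $c_{2i+1}\in M_{[i,i+1]}$. So for $g\geq2$ the groups $M_{[i,i+1]}$ generate $M$. We deduce the following fact, which is clear for $g=1$.
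\begin{enumerate}
\item[(S3)] The group $M$ is generated by twists along curves, each of which misses all the $a_i$ or misses all the $b_i$.
\end{enumerate}

For $x$ simple, let $U^+(x)$ (resp.\ $U^-(x)$) be the full preimage in $U$ of the group of loops which miss the arc $x$ and are based to the right (resp.\ left) of both its endpoints. A pair $(x,y)$ of simple elements is \emph{good} if the two arcs are disjoint, have connected complement, and the endpoints of $x$ lie to the left of those of $y$. Up to inverting $x$ or $y$, the good pairs form one $M$-orbit. For $p<q$, put
$$t_{p,q}=[(a_1)_p,(b_1)_q].$$

\begin{proposition}\label{structure}
For $g\geq1$, the map $\Phi$ identifies $\M_{g,n}$ with the quotient of $\Gamma$ by the relations
\begin{enumerate}
\item[(R0)] each $d_p$ is central;
\item[(R1)] for $p<q$ and $x$ simple, $[x_p,y_q]=1$ if $y\in U^+(x)$, and $[y_p,x_q]=1$ if $y\in U^-(x)$;
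\item[(R2)] $[x_p,t_{q,r}]=1$ for $p<q<r$ and $x\in U$.
\end{enumerate}
For $g\geq2$ they can be replaced by the following relations, for all $p<q$:
$$(C_{p,q})\quad[(a_1)_p,(a_2)_q]=1,\qquad\qquad(Z_{p,q})\quad[d_p,(a_1)_q]=1.$$
For $g\geq3$ the relations $(Z_{p,q})$ can be omitted.
\end{proposition}

Up to conjugation and inversion, $(C_{p,q})$ is the relation $[x_p,y_q]=1$ for any good pair $(x,y)$, and $(Z_{p,q})$ is the relation $[d_p,x_q]=1$ for any simple $x$. The next two lemmas take place in an arbitrary quotient of $\Gamma$.

\begin{lemma}\label{invariant}
If {\rm(R1)} holds for the pair $p<q$, then $t_{p,q}$ commutes with $M$.
\end{lemma}

\begin{proof}
Write $a=a_1$ and $b=b_1$. By (S3), it is enough to consider an element $\varphi\in M$ which fixes one of these two arcs. If $\varphi$ fixes $a$, the arcs $b$ and $\varphi(b)$ miss $a$, so $\varphi(b)=bw$ with $w\in U^+(a)$. Hence $\varphi(t_{p,q})=[a_p,b_qw_q]=t_{p,q}$. If $\varphi$ fixes $b$, then $\varphi(a)=aw$ with $w\in U^-(b)$, and $[a_pw_p,b_q]=t_{p,q}$.
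\end{proof}

\begin{lemma}\label{CZ}
Let $g\geq2$. The relations $(C_{p,q})$ and $(Z_{p,q})$ imply that $[d_p,U_q]=[d_q,U_p]=1$ and that {\rm(R1)} holds for the pair $p<q$. If $g\geq3$, then $(C_{p,q})$ implies $(Z_{p,q})$.
\end{lemma}

\begin{proof}
Cutting $S$ along a nonseparating arc gives $\Sigma_{g-1,2}$, whose fundamental group is generated by nonseparating simple loops. Thus, for $y$ simple, $U^-(y)$ is generated by $d$ and the elements $x$ such that $(x,y)$ is good. The analogous statement holds for $U^+$.

If $g\geq3$, fact (S2) applied in $\Sigma_{g-1,2}$ shows that the generator $d$ is superfluous, so $(C_{p,q})$ implies $(Z_{p,q})$. In all cases, $(Z_{p,q})$ gives $[d_p,U_q]=1$, and together with $(C_{p,q})$ it shows that $y_q$ commutes with $U^-(y)_p$ for every simple $y$.

Now let $x$ be simple. The surface cut along $x$ contains a pair of pants bounded by the closed curve parallel to $x$ and by two nonseparating curves. Join it to $J$ on the right of $x$. By (S2), $d$ is a product of three simple elements $y$ with $x\in U^-(y)$. Therefore $x_p$ commutes with $d_q$, and then with all of $U^+(x)_q$.
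\end{proof}

\begin{proof}[Proof of proposition~\ref{structure}]
The relations (R0) and (R1) hold in $\M_{g,n}$ because the supports are disjoint. Write $a=a_1$ and $b=b_1$. If $a$ is based on $J_p$ and $b$ on $J_q$, with $p<q$, they cross once, near their origins. So $a_p$ drags $b$ along the initial part of $a$ over the $p$-th hole. Modulo $d_q$, the element $t_{p,q}=a_p(b_q)\,b_q^{-1}$ therefore moves the $q$-th hole along $J$, once around the $p$-th hole, and back. This proves (R2) in $\M_{g,n}$. It also shows that the letters at the $m$-th hole and the elements $t_{p,m}$ $(p<m)$ give a basis of the free group $\ker\bigl(P_m(S)\to P_{m-1}(S)\bigr)$.

Let $P\rtimes M$ be the quotient of $\Gamma$ by (R1), (R2) and the relations $d_p=1$, and let $\pi_p$ be the image of $U_p$ in $P$. In view of (R0), it suffices to prove that $P\to P_m(S)$ is an isomorphism. We use induction on $m$, the case $m\leq1$ being clear. Put
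$$F_p=\langle\pi_m,t_{p,m}\rangle,\qquad F=\langle F_1,\dots,F_{m-1}\rangle.$$
These subgroups of $P$ are $M$-invariant by lemma~\ref{invariant}, and $F$ maps isomorphically onto the free group above.

\smallskip
a) \emph{The group $\pi_p$ normalizes $F_p$.} Put $t=t_{p,m}$. The group $U$ is generated by $U^+(a)$ and $b$, and we have $a_p(b_m)=tb_m$. So $a_p(\pi_m)\subset F_p$. As $b^{-1}$ lies in the $M$-orbit of $a$, we also get $b_p^{-1}(\pi_m)\subset F_p$. Applying $\theta_a$ to the equality $a_p(b_m)=tb_m$ shows that $b_p$ commutes with $tb_m$. Hence $b_p^{-1}(F_p)\subset F_p$. This inclusion is an equality, because $F_p$ embeds in $P_m(S)$, where its image is normalized by $\pi_p$. By $M$-invariance, all simple elements of $\pi_p$ normalize $F_p$, and they generate $\pi_p$.

\smallskip
b) \emph{The group $\pi_p$ normalizes $F$.} Let $u=(b^*)^{\pm1}$, which is a simple element of $U^+(a)$. By a) and $M$-invariance, it suffices to check that $u_p(t_{r,m})\in F$ for $r\neq p$. For $r>p$ this is (R2). For $r<p$, the element $u_p$ commutes with $a_r$, so
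$$u_p(t_{r,m})=[a_r,w]\qquad\text{with }w=u_p(b_m)\in F_p.$$
Now $a_r$ conjugates $\pi_m$ into $F_r$ by a), and commutes with $t_{p,m}$ by (R2). Thus $[a_r,w]\in F$.

\smallskip
c) It follows that $P=F\cdot\langle\pi_1,\dots,\pi_{m-1}\rangle$. By induction, the second factor maps isomorphically onto $P_{m-1}(S)$. So $P\to P_m(S)$ is an isomorphism.

\smallskip
Finally, let $g\geq2$ and assume all the relations $(C)$ and $(Z)$. Lemma~\ref{CZ} gives (R0) and (R1). By lemma~\ref{invariant}, $t_{q,r}=[(a_2)_q,(b_2)_r]$. For $p<q$, this element commutes with $(a_1)_p$ and with $M$, hence with $U_p$. This is (R2).
\end{proof}

\section{Proof of theorem~\ref{exact}}\label{merging}

In this section $g\geq2$, and $K=\ker\Phi$. A \emph{word} is a product of the $d_p^{\pm1}$ and of elements $z_p^{\pm1}$, with $z$ a letter and $p$ any hole.

\begin{lemma}\label{difference}
Let $x$ and $y$ be letters of the handles $i<j$, and let $p<q$. Let $A$ be a word in which the letter $y$ does not occur, and $B$ a word in which the letter $x$ does not occur. In any quotient of $\Gamma$, the relation $A\,[x_p,y_q]\,B=1$ implies $(C_{p,q})$.
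\end{lemma}

\begin{proof}
Put $B'=y_q^{-1}B$. The relation and its conjugate by $\theta_y$ read
$$A\,x_py_qx_p^{-1}\,B'=1,\qquad A\,x_py_qy_q^*x_p^{-1}\,\theta_y(B')=1.$$
Hence $x_py_q^*x_p^{-1}=B'\,\theta_y(B')^{-1}$. The right-hand side commutes with $\theta_x$, since $B'$ and $\theta_y$ do. On the left-hand side, $\theta_x$ replaces $x$ by $xx^*$ and fixes $y^*$. Therefore $[x_p^*,y_q^*]=1$, and $(x^*,y^*)$ is a good pair.
\end{proof}

\begin{lemma}\label{merge}
Given $D$ pairs $p<q$, not necessarily distinct, there is an element $\rho\in K$ such that the relation $\rho=1$ implies $(C_{p,q})$ and $(Z_{p,q})$ for all of them.
\end{lemma}

\begin{proof}
There are $2g(g-1)$ couples $(x,y)$ of letters with $x$ in an earlier handle than $y$, and $g-2$ integers $j$ with $2\leq j\leq g-1$. This makes $D$ objects, and we assign one of the given pairs to each. If $(p,q)$ is assigned to $(x,y)$, put $e(x,y)=[x_p,y_q]$. If it is assigned to $j$, put
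$$t_j=[(a_1)_p,(b_1)_q],\qquad t'_j=[(a_j)_p,(b_j)_q].$$
Put also $t_g=t'_g=1$. With $x$ running over the letters of the first $j-1$ handles, define
$$Q_j=\prod_xe(x,a_j)\prod_xe(x,b_j),\qquad\rho_1=1,\qquad\rho_j=t_j^{-1}\rho_{j-1}Q_j\,t'_j\quad(2\leq j\leq g).$$
In $\M_{g,n}$ we have $Q_j=1$, and $t'_j=t_j$ by lemma~\ref{invariant}. So $\rho_j\in K$.

\smallskip
$\ast$ \emph{Case $g\geq3$.} Take $\rho=\rho_g$. By lemma~\ref{CZ}, only the relations $(C)$ are needed. We show that $\rho_j=1$ implies both $\rho_{j-1}=1$ and the relations $(C)$ for the pairs used in $Q_j$ and $t_j$. The lemma then follows by descending induction.

Consider the factors $e(x,b_j)$ from left to right, then the factors $e(x,a_j)$ from left to right, and erase each one once it is known to be trivial. When we reach $e(x,y)$, the letter $y$ does not occur on its left in what remains of $\rho_j$, and $x$ does not occur on its right. Lemma~\ref{difference} gives $(C)$ for its pair, so this factor can be erased in turn.

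We are left with $t_j^{-1}\rho_{j-1}t'_j=1$, which is what we want if $j=g$. If $j<g$, the twist $\tau=\tau_{\gamma_j}$ fixes the letters of the first $j-1$ handles, so it commutes with $t'_j$. It also fixes $a_j$, and by (S1) we have $\tau(b_j)=b_jw$ where $(a_j,w)$ is a good pair. Let $(p,q)$ be the pair assigned to $j$. The equality $\tau(t'_j)=t'_j$ reads $[(a_j)_p,w_q]=1$, which is $(C_{p,q})$. Lemmas~\ref{CZ} and~\ref{invariant} now give $t'_j=t_j$, hence $\rho_{j-1}=1$.

\smallskip
$\ast$ \emph{Case $g=2$.} Assign the four given pairs also to the four letters, and put $f(z)=[d_p,z_q]$ if $(p,q)$ is assigned to $z$. Take
$$\rho=f(a_1)f(b_1)\,Q_2\,f(a_2)f(b_2).$$
Lemma~\ref{difference} applies as before. It gives the four relations $(C)$ and erases $Q_2$. In the remaining relation, $\theta_z$ commutes with the three factors other than $f(z)$, hence with $f(z)$. This means $[d_p,z_q^*]=1$, which is $(Z_{p,q})$.
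\end{proof}

For the lower bound, we let $\Gamma$ and $\M_{g,n}$ act on $M$-modules through their projections onto $M$.

\begin{lemma}\label{module}
There is an $M$-module $V$ of dimension $D$ over a finite field such that:
\begin{enumerate}
\item[(i)] the space $\Hom_\Gamma(K,V)$ of equivariant homomorphisms has dimension at least $\binom m2$;
\item[(ii)] every crossed homomorphism $\Gamma\to V$ vanishes on each $U_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $g$, let $H=H_1(S;\Z/\ell)$, and let $W\subset\Lambda^2H$ be the kernel of the intersection form. Since $\ell$ divides $g$, the invariant element $\omega=\sum a_i\wedge b_i$ lies in $W$. Put $V=W/\langle\omega\rangle$. Its dimension is $\binom{2g}2-2=D$.

(i) Give $H\times H\times\Lambda^2H$ the group law
$$(u,v,w)(u',v',w')=(u+u',\,v+v',\,w+w'+u\wedge v').$$
For $p<q$, map $U_1*\dots*U_m$ to this group by $x_p\mapsto(x,0,0)$ and $x_q\mapsto(0,x,0)$, the other factors being sent to the identity. This map is $M$-equivariant. It sends the relator $(C_{p,q})$ to $(0,0,a_1\wedge a_2)$, and it kills all the other relators $(C)$ and $(Z)$. By proposition~\ref{structure}, it maps $K$ into the central subgroup $W$, and so it defines an element of $\Hom_\Gamma(K,V)$. As $a_1\wedge a_2\neq0$ in $V$, evaluation on the relators $(C)$ shows that these $\binom m2$ elements are independent.

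(ii) A crossed homomorphism restricts to an $M$-equivariant homomorphism $\varphi:U_p\to V$. Write $H=H'\oplus H''$, where $H'$ is spanned by the first handle and $H''$ by the others. As modules over $M_1\times M^1$,
$$V\subset\Lambda^2H/\langle\omega\rangle\cong(H'\otimes H'')\oplus\Lambda^2H''.$$
The vector $\varphi(b_1)$ is fixed by $M^1$, which acts trivially on $H'$ and fixes no nonzero vector of $H''$. So $\varphi(b_1)$ lies in $\Lambda^2H''$ and is fixed by $\theta_{b_1}$. Since $\theta_{b_1}(b_1)=a_1b_1$, we get $\varphi(a_1)=0$. The conjugates of $a_1$ generate $U$, so $\varphi=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{exact}]
By proposition~\ref{structure} and lemma~\ref{merge}, the map $\Phi$ is onto and $K$ is normally generated by $\lceil\binom m2/D\rceil$ elements. Conversely, an element of $\Hom_\Gamma(K,V)$ is determined by its values on normal generators. If there are $k$ of them, lemma~\ref{module} gives $kD\geq\binom m2$.
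\end{proof}

\section{Generators for $\M_{g,n}$}\label{generators}

This section establishes the statements of theorem~\ref{main} about generators.

\begin{proposition}\label{rank}
For $g\geq2$ and $n\geq1$, the least number $s$ of generators of $\M_{g,n}$ satisfies $1+\frac n{2g}\leq s\leq2+\lceil\frac{n-1}{2g}\rceil$. If $g\geq5$, then $s\leq1+\lceil\frac{n+2}{2g}\rceil$.
\end{proposition}

We need a variant of the generating pairs of \cite{W2,K2}. As in those papers, the proof works with quotients of twists.

\begin{lemma}\label{pair}
For $g\geq5$, the elements $f=c_1c_2\cdots c_{2g}$ and $c_0c_5$ generate $M$.
\end{lemma}

\begin{proof}
Let $L$ be the subgroup they generate. Suppose that $xx'x=x'xx'$, and that $y,y'$ commute with each other and with $x,x'$. If $u=xy$ and $u'=x'y'$ lie in $L$, then so does
$$(uu'u)(u'uu')^{-1}=yy'^{-1}.$$
We have $f(c_i)=c_{i+1}$ for $1\leq i<2g$. The curve of $c_0$ is a boundary component of a neighbourhood of the chain $c_1,c_2,c_3$, so that of $f^5(c_0)$ is a boundary component of a neighbourhood of $c_6,c_7,c_8$. It meets the curve of $c_5$ once and misses those of $c_0$ and $c_{10}$.

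Taking $(x,y,x',y')=(c_5,c_0,f^5(c_0),c_{10})$, we obtain $c_0c_{10}^{-1}\in L$. So $L$ contains $c_5c_{10}$ and its conjugate $c_1c_6$. Taking $(x,y,x',y')=(c_5,c_{10},c_6,c_1)$ gives $c_{10}c_1^{-1}\in L$, and then $c_5c_6^{-1}\in L$. Conjugating by powers of $f$, we see that $L$ contains the group $L'$ generated by all the $c_ic_j^{-1}$, $0\leq i,j\leq2g$.

Given $i,j,k$, at most seven of the $2g+1$ Humphries generators fail to commute with one of $c_i,c_j,c_k$. Let $c_l$ commute with all three. Then $c_k^{\pm1}$ acts on $c_ic_j^{-1}$ as $(c_kc_l^{-1})^{\pm1}$ does. So $L'$ is normal in $M$, with cyclic quotient. Since $M$ is perfect, $L'=M$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{rank}]
a) Let $H=H_1(S;\Q)$. By Morita \cite{Mo}, $H^1(M;H)$ has dimension one for $g\geq2$. So the crossed homomorphisms $M\to H$ form a space of dimension $2g+1$, which we pull back to $\M_{g,n}$. For each $p$, the map $\M_{g,n}\to U_p\rtimes M\to H\rtimes M$ gives a further crossed homomorphism, nonzero on $U_p$ and zero on $M$ and on the other $U_q$. We obtain a space of dimension $2g+n$. A crossed homomorphism is determined by its values on generators, so $2gs\geq2g+n$.

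\smallskip
b) Let $z_1,\dots,z_k$ be distinct letters, let $p_1,\dots,p_k$ be holes, and put $X=(z_1)_{p_1}\cdots(z_k)_{p_k}$. The group $\langle M,X\rangle$ contains the simple element $\theta_{z_1}(X)X^{-1}$ of $U_{p_1}$, hence all of $U_{p_1}$. Removing the first factor of $X$ and repeating, we find that it contains every $U_{p_j}$. So once $M$ is available, each further generator accounts for $2g$ holes. As $M$ is generated by two elements \cite{W2,K2}, we get $s\leq2+\lceil m/2g\rceil$.

\smallskip
c) Let $g\geq5$. By b), and since capping holes gives quotients, it remains to generate $\M_{g,2g-2}$ by two elements. This group is perfect, so it suffices to generate its central quotient $G$ obtained by replacing the boundary circles with marked points $w_0,\dots,w_m$, where $m=2g-3$.

In a disc of a torus, draw a star with $m$ edges. Take the double cover branched over its $2g-2$ vertices, with trivial monodromy along a meridian and nontrivial monodromy along a longitude, both chosen off the disc. This cover has genus $g$. Mark the ramification points, with $w_0$ above the centre of the star, and let $\iota\in G$ be the covering involution. Lift the star to a star $T$, with an edge $e_p$ from $w_0$ to each $w_p$. The complement of $T\cup\iota T$ is connected. We identify $S$ with the complement of a neighbourhood of $T$, the $p$-th hole being attached along $e_p$.

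The meridian lifts to two disjoint curves $\lambda$ and $\iota\lambda$ in $S$, whose union does not separate. By lemma~\ref{pair} and change of coordinates, there is $f\in M$ such that $f$ and $\tau_{\iota\lambda}\tau_\lambda$ generate $M$. Put $h=\iota\tau_\lambda$, so that $h^2=\tau_{\iota\lambda}\tau_\lambda$. The subgroup $L=\langle f,h\rangle$ of $G$ contains the image of $M$, and therefore $\iota$. So it contains the twist along any curve which misses $T$ or misses $\iota T$.

For each $p$, choose a curve $\kappa$ which crosses $e_p$ once and otherwise misses $T\cup\iota T$. It is nonseparating, since it crosses the circle $e_p\cup\iota e_p$ once. Sliding it along $e_p$ over $w_p$ gives a curve $\kappa'$ which misses $T$. Then $\tau_\kappa\tau_{\kappa'}^{-1}\in L$ is the image of a simple element of $U_p$. Hence $L$ contains the image of every $U_p$, and $L=G$.
\end{proof}

\section{Proof of theorem~\ref{main} for $n=1$}\label{none}

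For $n=1$ we have $\nu_{g,1}=0$, and $r\geq s$ because $H_1(M)$ is finite. Only part (iii) remains. We recall a standard way to change generators.

\begin{lemma}\label{tietze}
If a group has a finite presentation with $r$ relations, then on any generating set with $s$ elements it has a presentation with $r+s$ relations.
\end{lemma}

\begin{proof}
Write the old generators as words $v$ in the new ones, and each new generator $x$ as a word $u_x$ in the old ones. Impose the $r$ old relations on the words $v$, and the $s$ relations stating that $x$ is $u_x$ evaluated at $v$. The two substitutions are then inverse isomorphisms.
\end{proof}

So the case $n=1$ follows from the next statement, which the general case also requires.

\begin{proposition}\label{bounded}
The group $M$ has a presentation with a bounded number of generators and relations.
\end{proposition}

\begin{proof}
We first treat the braid group $B_N$, with its standard generators $\sigma_1,\dots,\sigma_{N-1}$. Each subgroup $\langle\sigma_i,\dots,\sigma_j\rangle$ is generated by $\sigma_i$ and $\sigma_i\cdots\sigma_j$. Let $r(N)$ be the least number of relations of a presentation of $B_N$ on two generators.

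Let $N\geq8$ and $k=\lfloor N/2\rfloor$. Write $B_k=F/R$, where $F$ is free of rank two and $R$ is normally generated by $u_1,\dots,u_{r(k)}$. We append the trivial word if $r(k)$ is odd. By Artin's presentation, $B_N$ is obtained from $B_k\times B_k=F/R\times F'/R'$ by adding at most two generators and a bounded number of relations. Here primes refer to the second copy. Some word $w$ in these generators conjugates the first copy of $B_k$ to the second, respecting their identification.

Since $H_2(B_k)=\Z/2$ \cite{A} and $H_1(B_k)=\Z$, Hopf's formula shows that $R/[F,R]$ is generated by two elements. Keep the four relations $[F,F']=1$ and the added relations, but replace the relations $u_i=u'_i=1$ by:
\begin{itemize}
\item[--] $w(x)=x'$ for the two generators $x$ of $F$;
\item[--] $u_{2i-1}u'_{2i}=1$ for all $i$;
\item[--] two relators from $R$ which generate $R/[F,R]$.
\end{itemize}
In the new group, $u_{2i-1}$ commutes with $F$ and $u'_{2i}$ commutes with $F'$. Conjugating by $w^{-1}$, we see that $u_{2i}$ commutes with $F$. So $[F,R]$ is killed, hence $R$, and hence $R'$. The new group is therefore still $B_N$. By lemma~\ref{tietze},
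$$r(N)\leq\tfrac12\,r(\lfloor N/2\rfloor)+C,$$
so $r(N)$ is bounded.

By Wajnryb's theorem \cite{W1,W3}, $M$ is presented on $c_0,\dots,c_{2g}$ by the braid and commutation relations and at most two other relations. The braid and commutation relations among $c_1,\dots,c_{2g}$ present $B_{2g+1}$. Those involving $c_0$ reduce to a bounded number, because $\langle c_5,\dots,c_{2g}\rangle$ is generated by two elements.
\end{proof}

\section{Proof of theorem~\ref{main}}\label{general}

Presenting the factors of $\Gamma$ one at a time would cost on the order of $n$ relations. We gain a factor $g$ by treating many holes together.

\begin{proposition}\label{cover}
For $g\geq2$, the map $\Phi$ factors as $\Gamma\to E\to\M_{g,n}$, where the first map is onto and $E$ has a finite presentation with at most $C(1+n/g)$ relations.
\end{proposition}

Assume for the moment that $g\geq8$. Let $\eta$ be a new generator, and map $M_{[1,3]}*\langle\eta\rangle$ to $U\rtimes M$ by $\eta\mapsto a_1$. The image is a copy of $\M_{3,2}$, which is finitely presented \cite{G}. So the kernel is normally generated by a finite set $\mathcal R$, independent of $g$.

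\begin{lemma}\label{onehole}
The group $U\rtimes M$ is the quotient of $M*\langle\eta\rangle$ by $\mathcal R$ and the relations $[\eta,M^1]=1$.
\end{lemma}

\begin{proof}
We work in this quotient. By (S2), we can write $d$ in terms of $\eta$ and $M_{[1,2]}$. The resulting element commutes with $M^{[1,2]}$, and by $\mathcal R$ it commutes with $\eta$ and $M_{[1,3]}$. So it is central. Put $\eta_1=\eta$ and $\eta_j=c_j(\eta_{j-1})$ for $2\leq j\leq2g$. We claim that $N=\langle d,\eta_1,\dots,\eta_{2g}\rangle$ is normal.

The element $\eta$ commutes with $c_j$ for $j\geq3$. Hence $c_j$ fixes $\eta_l$ when $j\geq l+2$. It also fixes $\eta_l$ when $2\leq j<l$, because $c_j\,c_l\cdots c_2=c_l\cdots c_2\,c_{j+1}$. Next,
$$c_j^k(\eta_{j-1})=(\eta_j\eta_{j-1}^{-1})^k\eta_{j-1}\qquad(k\in\Z).$$
For $j=2$ this follows from $\mathcal R$, since $\theta_{a_1}^k(a_1)=b_1^ka_1$. It passes from $j$ to $j+1$ because $c_jc_{j+1}$ conjugates $(c_j,\eta_{j-1})$ to $(c_{j+1},\eta_j)$. Thus $c_2,\dots,c_{2g}$ normalize $N$.

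The loop $\eta_j$ lies in a neighbourhood of the first $j$ curves of the chain, and it runs once over the band added by the last of them. So $\eta_1,\dots,\eta_4$ generate the fundamental group of the first two handles. By $\mathcal R$, we get $c^{\pm1}(\eta_l)\in N$ for $c\in\{c_0,c_1\}$ and $l\leq4$. For $l>4$, we have $c^{\pm1}(\eta_l)=c_l\cdots c_5\,c^{\pm1}(\eta_4)\in N$. This proves the claim.

So the quotient is $N\rtimes M$, and $N$ maps onto $U$. The group $N/\langle d\rangle$ has $2g$ generators and maps onto the free group $\pi$ of rank $2g$, so this map is an isomorphism. As $d$ has infinite order in $U$, we get $N\cong U$.
\end{proof}

\begin{lemma}\label{block}
Take $k\leq g/4$ holes, renumbered $1,\dots,k$ from left to right. The restriction of $\Phi$ to $(U_1*\dots*U_k)\rtimes M$ factors through a surjection, equal to the identity on $M$, onto a group obtained from $M$ by adding two generators and a bounded number of relations.
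\end{lemma}

\begin{proof}
Put $i(p)=4p-3$. Map $M*\langle X,Y\rangle$ to $\M_{g,n}$ by
$$X\mapsto\prod_{p=1}^k(a_{i(p)})_p,\qquad Y\mapsto\prod_{p=1}^k(b_{i(p)})_p.$$
In these products, factors belonging to different holes commute. We impose relations in three steps, and all of them hold in $\M_{g,n}$.

\smallskip
a) \emph{Separating the holes.} Let $A$ (resp.\ $B$) be the subgroup of $M$ supported off the $k$ arcs $a_{i(p)}$ (resp.\ $b_{i(p)}$). Both are images of $\M_{g-k,k+1}$, so each has three generators by proposition~\ref{rank}. Let $\theta=\prod_p\theta_{b_{i(p)}}$. In $\M_{g,n}$ we have $\theta(Y)=XY$. So we may impose
$$[A,X]=[B,Y]=[\theta(B),XY]=1,$$
which amounts to nine relations.

Fix $p$, and write $i=i(p)$. The element $T=\theta(\theta_{a_i})$ lies in $M_i\cap\theta(B)$, so $T(X)T(Y)=XY$. Put
$$\xi_p=\theta_{a_i}^{-1}\bigl(X^{-1}T(X)\bigr)=\theta_{a_i}^{-1}\bigl(Y\,T(Y)^{-1}\bigr).$$
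Since $T(a_i)=a_ib_ia_i$, the image of $\xi_p$ in $\M_{g,n}$ is $(a_i)_p$. The first expression shows that $\xi_p$ commutes with $M^i\cap A$, and the second that it commutes with $M^i\cap B$. These two groups generate $M^i$, by (S3) applied to $S$ cut along the $i$-th handle. So $\xi_p$ commutes with $M^i$.

Choose $\psi_p\in M$ which carries the letters of the handles $1,\dots,4$ to those of the handles $i,\dots,i+3$. Then $\zeta_p=\psi_p^{-1}(\xi_p)$ commutes with $M^1$, and its image is $(a_1)_p$.

\smallskip
b) \emph{Merging the relations $\mathcal R$.} For $w\in M_{[1,3]}*\langle\eta\rangle$, let $w[\zeta]$ be the result of substituting $\zeta$ for $\eta$. The element $\eta^{-1}\theta_{a_1}(\eta)$ represents $a_1^*$, which is conjugate to $a_1^{\pm1}$ under $M_1$. So $a_1$ is represented by an element
$$v\in\langle M_1,\ \eta^{-1}M_1\eta\rangle.$$
For each $w$ in the finite set $\{u[v],\ \eta\,u[v]\,\eta^{-1}:u\in\mathcal R\}$, we impose the single relation
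$$\prod_{p=1}^k\psi_p\bigl(w[\zeta_p]\bigr)=1.$$
The $q$-th factor commutes with $\psi_q(M^{[1,3]})$, which contains $\psi_p(M_{[1,4]})$ for $p\neq q$. By the relation, the $p$-th factor commutes with $\psi_p(M_{[1,4]})$ as well. So $w[\zeta_p]$ commutes with $M_{[1,4]}$ and with $M^{[1,3]}$, hence with $M$.

Put $v_p=v[\zeta_p]$. We have shown that for $u\in\mathcal R$, the element $u[v_p]$ commutes with $M$ and with $\zeta_p^{-1}M\zeta_p$. So it commutes with $v_p$. Moreover, $v_p$ commutes with $M^1$. By lemma~\ref{onehole}, the group $E_p=\langle M,v_p\rangle$ is a central extension of its image $U_p\rtimes M\cong\M_{g,2}$.

\smallskip
c) \emph{Splitting the extensions.} The groups $M$ and $\M_{g,2}$ are perfect, and $H_2(M)\to H_2(\M_{g,2})$ is an isomorphism for $g\geq4$ by Harer's stability theorem \cite{H} (see also \cite{K1}). So a central extension of $\M_{g,2}$ splits as soon as it splits over $M$. This gives a section $s_p:U_p\rtimes M\to E_p$, which is the identity on $M$ because $M$ is perfect. We impose the two last relations
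$$X=\prod_{p=1}^ks_p\bigl((a_{i(p)})_p\bigr),\qquad Y=\prod_{p=1}^ks_p\bigl((b_{i(p)})_p\bigr).$$
The maps $s_p$ now define the required surjection.
\end{proof}

\begin{proof}[Proof of proposition~\ref{cover}]
If $g<8$, take $E=\Gamma$, using a fixed finite presentation of each of the finitely many groups $\M_{g,2}$ involved. If $g\geq8$, divide the holes into at most $1+8n/g$ sets of size at most $g/4$. Start from the presentation of $M$ given by proposition~\ref{bounded}, and add the generators and relations of lemma~\ref{block} for each set.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Part (ii) and the first inequality of (i) are proposition~\ref{rank}.

The kernel of $E\to\M_{g,n}$ is the image of $K=\ker\Phi$. By theorem~\ref{exact}, it is normally generated by $\lceil\nu_{g,n}\rceil$ elements. So $\M_{g,n}$ has a presentation with at most $\nu_{g,n}+C(1+n/g)$ relations, and lemma~\ref{tietze} gives (iii).

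Finally, consider a presentation of $G=\M_{g,n}$ with $s$ generators and $r$ relations. Let $V$ be the module of lemma~\ref{module}, and write $h^i$ for $\dim H^i(\,\cdot\,;V)$. The Euler characteristic of the presentation complex, computed with coefficients in $V$, gives
$$h^0(G)-h^1(G)+h^2(G)\leq(1-s+r)D.$$
By lemma~\ref{module}(ii), a crossed homomorphism $\Gamma\to V$ is determined by its values on two generators of $M$. So $h^1(\Gamma)\leq D+h^0(\Gamma)=D+h^0(G)$. The five-term exact sequence
$$0\to H^1(G;V)\to H^1(\Gamma;V)\to\Hom_\Gamma(K,V)\to H^2(G;V)$$
and lemma~\ref{module}(i) now yield
$$\binom m2\leq h^1(\Gamma)-h^1(G)+h^2(G)\leq(2-s+r)D.$$
This is the second inequality of (i).
\end{proof}

\section{Proof of theorem~\ref{torus}}\label{genusone}

Let $g=1$, and write $a=a_1$ and $b=b_1$. The group $\Gamma$ has a presentation with $O(n)$ generators and relations. We count the relations of proposition~\ref{structure}, first from above and then from below.

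\medskip
a) The relations (R0) follow from $O(n^2)$ of them. So do the relations (R1): up to conjugation and inversion there is only one simple element $x$, and each of $U^\pm(x)$ has two generators.

Once (R0) and (R1) hold, $t_{q,r}$ commutes with $M$. For $p,p'<q$, consider the single relation
$$[a_pb_{p'},\,t_{q,r}]=1.$$
As in part b) of the proof of proposition~\ref{rank}, the group $\langle M,a_pb_{p'}\rangle$ contains all simple elements of $U_p$ and $U_{p'}$. These generate $U_p$ and $U_{p'}$ modulo the central elements $d_p$ and $d_{p'}$. So this relation gives (R2) for both $(p,q,r)$ and $(p',q,r)$. For each $q<r$ we need $\lceil(q-1)/2\rceil$ such relations. The total is $\frac12\binom m3+O(n^2)$.

\medskip
b) Let $H=H_1(S;\Q)$, with intersection form $x\cdot y$. Fix holes $p<q<r$, and consider
$$\mathfrak l=H_p\oplus H_q\oplus H_r\oplus\Q e_{pq}\oplus\Q e_{pr}\oplus\Q e_{qr}\oplus H_0,$$
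where $H_p,H_q,H_r,H_0$ are copies of $H$ and $e_{ij}=e_{ji}$. For $\{i,j,k\}=\{p,q,r\}$, define
$$[x_i,y_j]=(x\cdot y)\,e_{ij},\qquad[x_i,e_{jk}]=-[e_{jk},x_i]=x_0,$$
and let all other brackets between summands be zero. The only nontrivial instance of the Jacobi identity is
$$(y\cdot z)\,x+(z\cdot x)\,y+(x\cdot y)\,z=0,$$
which holds because $\dim H=2$. So $\mathfrak l$ is a nilpotent Lie algebra on which $M$ acts, and $H_0$ is central.

Map $U_1*\dots*U_m$ to the group $\exp\mathfrak l$ by $x_i\mapsto\exp x_i$ for $i\in\{p,q,r\}$, and trivially on the other factors. This map is $M$-equivariant, and it kills (R0). It kills (R1), since a loop which misses the arc $x$ is homologous to a multiple of $x$. It sends $[x_p,t_{q,r}]$ to $\exp(\pm x_0)$, and it kills the relators (R2) of all other triples. By proposition~\ref{structure}, it restricts to an element of $\Hom_\Gamma(\ker\Phi,H)$. The $\binom m3$ elements obtained in this way are linearly independent. So $\ker\Phi$ needs at least $\frac12\binom m3$ normal generators.

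If $\M_{1,n}$ has a finite presentation with $k$ relations, then lemma~\ref{tietze}, applied to the generators of $\Gamma$, shows that $\ker\Phi$ is normally generated by $k+O(n)$ elements. Hence $k\geq\frac12\binom m3-O(n)$. Since $\frac12\binom m3=n^3/12+O(n^2)$, the theorem follows.\qed

\end{document}
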